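\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\baselineskip=17pt

\title[Omega results under effective linear independence]{A short proof of Omega results for sums over the zeros of the Riemann zeta function under effective linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming an effective form of the Linear Independence conjecture, Lamzouri showed that a general class of sums over the zeros of the Riemann zeta function take large values of both signs. We give a short and elementary proof of his theorem, based on an average over a short interval and on the classical product of Fej\'er kernels of Bohr and Jessen. The proof uses only one of his three assumptions on the coefficients, and it yields the constant obtained later by Ng. It also requires the conjecture only for linear forms with bounded coefficients, which confirms a statement on the error term in the prime number theorem attributed to Monach and Montgomery. As a further application, we obtain the conditional estimate $M(x)=\Omega_{\pm}\big(\sqrt{x}(\log\log\log x)^{5/4}\big)$ with no hypothesis on the negative moments of $\zeta'(\rho)$.
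\end{abstract}

\maketitle

\section{Introduction}

The positive ordinates of the non-trivial zeros of $\zeta(s)$ are expected to satisfy no linear relation over the rationals. This is the Linear Independence conjecture LI. In 1942, Ingham \cite{In} combined it with Kronecker's theorem to show that $M(x)/\sqrt{x}$ would be unbounded in both directions, where $M(x)=\sum_{n\leq x}\mu(n)$. To obtain a rate of growth in results of this kind, one needs to know how small a linear combination of the ordinates can be.

Throughout, $\gamma$ runs over the distinct positive ordinates,\footnote{If the ordinates are listed with multiplicity instead, then the conjectures below forbid repetitions, so our results cover that convention too.} and $N(T)\sim (T\log T)/(2\pi)$ is the usual counting function of the zeros. Lamzouri's Effective LI conjecture (ELI) \cite[Conjecture 1.1]{La} predicts that $|\sum_{\gamma\leq T}\ell_\gamma\gamma|\gg_\ep \exp(-T^{1+\ep})$ for every $\ep>0$ and all integers $\ell_\gamma$, not all zero, with $|\ell_\gamma|\leq N(T)$. We shall only need its version with bounded coefficients, which is found in the book of Montgomery and Vaughan \cite[p.~483]{MoVa}.

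\begin{Con}[ELI with bounded coefficients]\label{ConBounded}
Let $\ep>0$ and $m\geq 1$. If $T$ is large enough in terms of $\ep$ and $m$, then
$$
\Big|\sum_{\gamma\leq T}\ell_\gamma\gamma\Big|\geq \exp\left(-T^{1+\ep}\right)
$$
for all integers $\ell_\gamma\in[-m,m]$ that do not all vanish.
\end{Con}

Since $N(T)\to\infty$, this follows from ELI applied with $\ep/2$. Thus all the results below hold under ELI.

\subsection{The prime number theorem}

Let $\psi(x)=\sum_{n\leq x}\Lambda(n)$. Montgomery \cite{Mo} predicted that the upper and lower limits in the next statement are exactly $\pm 1/(2\pi)$. Lamzouri \cite[Theorem 1.2]{La} proved one half of this prediction under ELI, with the help of a large deviation theorem from his work with Granville \cite{GrLa}. For us, the same inequalities are a special case of Theorem \ref{ThmMain} below.

\begin{cor}\label{CorPNT}
Conjecture \ref{ConBounded} implies that
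$$
\limsup_{x\to\infty}\frac{\psi(x)-x}{\sqrt{x}(\log\log\log x)^2}\geq\frac1{2\pi}
\quad\text{and}\quad
\liminf_{x\to\infty}\frac{\psi(x)-x}{\sqrt{x}(\log\log\log x)^2}\leq-\frac1{2\pi}.
$$
\end{cor}

\begin{rem}
This implication is attributed to Monach and Montgomery in \cite[pp.~483--484]{MoVa}. Both Lamzouri \cite[Remark 1.3]{La} and Ng \cite{Ng2} report that they could not locate a proof in the literature, and Lamzouri points out that bounded coefficients do not suffice for his method.
\end{rem}

\subsection{Partial sums of the M\"obius function}

Gonek conjectured (see \cite{Ng1}) that the extreme values of $M(x)$ have order $\sqrt{x}(\log\log\log x)^{5/4}$. Lamzouri \cite[Corollary 1.4]{La} established the corresponding Omega result, assuming ELI and the two unproved bounds
\begin{equation}\label{EqNegMoments}
\sum_{\gamma\leq T}\frac1{|\zeta'(\rho)|}\ll T(\log T)^{1/4},
\qquad
\sum_{\gamma\leq T}\frac1{|\zeta'(\rho)|^2}\ll T^{\theta},
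\end{equation}
where $\rho=1/2+i\gamma$ and $\theta<3-\sqrt3$. Ng \cite{Ng2} widened the range to $\theta<2$. A variant of our main argument dispenses with both bounds.

\begin{thm}\label{ThmMobius}
Conjecture \ref{ConBounded} implies that
$$M(x)=\Omega_{\pm}\left(\sqrt{x}(\log\log\log x)^{5/4}\right).$$
\end{thm}

Here $f=\Omega_\pm(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$.

\subsection{Sums over the zeros with general coefficients}

Given complex numbers $r_\gamma$, put
$$
\Phi_X(x):=\re\sum_{\gamma\leq X}r_\gamma x^{i\gamma}
\qquad\text{and}\qquad
H(T):=\sum_{\gamma\leq T}|r_\gamma|.
$$
The main theorem of \cite{La} (Theorem 1.5 there) concerns sequences such that, for some $A>0$ and all large $T$,
\begin{equation}\label{EqAssumption}
H(T)\asymp(\log T)^A,
\end{equation}
and such that moreover
\begin{equation}\label{EqExtra}
\sum_{\gamma\leq T}\gamma|r_\gamma|=o\big(T(\log T)^A\big)
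\qquad\text{and}\qquad
\sum_{\gamma\leq T}\gamma^2|r_\gamma|^2\ll T^\theta
\end{equation}
for some $\theta<3-\sqrt3$. It asserts that, under ELI, both $\Phi_{X^2}$ and $-\Phi_{X^2}$ have maximum at least $C(\log\log\log X)^A$ on $[2,X]$, for some $C>0$ and all large $X$. By refining the same method, Ng \cite[Theorem 1.5]{Ng2} allowed any $\theta<2$ and obtained the constant $\alpha$ below. The main purpose of this paper is to give a short proof of these results, in which \eqref{EqExtra} plays no role.

\begin{thm}\label{ThmMain}
Assume Conjecture \ref{ConBounded}. Let the complex numbers $r_\gamma$ satisfy \eqref{EqAssumption}, and put $\alpha:=\liminf_{T\to\infty}H(T)/(\log T)^A>0$. Then, as $X\to\infty$,
\begin{equation}\label{EqMax}
\max_{x\in[\sqrt X,X]}\Phi_{X^2}(x)\geq(\alpha-o(1))(\log\log\log X)^A
\end{equation}
and
\begin{equation}\label{EqMin}
\min_{x\in[\sqrt X,X]}\Phi_{X^2}(x)\leq-(\alpha-o(1))(\log\log\log X)^A.
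\end{equation}
\end{thm}

\begin{rem}
Apart from Conjecture \ref{ConBounded}, the only fact about the ordinates used in the proof is $N(T)\ll T\log T$. The proof therefore applies without change to the general sequences of frequencies in \cite[Theorem 1.5]{Ng2}.
\end{rem}

\section{The key ingredient and the proof of Theorem \ref{ThmMain}}

In the method of \cite{La} and \cite{Ng2}, the sum is shortened by convolution with the Fej\'er kernel on the real line. This kernel decays slowly, so the highest zeros are treated separately, by a mean square estimate of the type proved by Akbary, Ng and Shahabi \cite{ANS}. That estimate leaves an exceptional set, and one must then show that the low zeros give a large contribution on a set of greater measure. This is done by comparing high moments and Laplace transforms with those of a random model.

We take a plain average over a short interval instead, as in the proof of Littlewood's Omega theorem in \cite[\S15.2]{MoVa}. After this averaging, the triangle inequality shows that the high zeros are negligible at \emph{every} point. Hence a single point at which the low zeros are large is enough, and no information on their distribution is needed. The following proposition supplies such a point.

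\begin{pro}\label{ProLow}
Assume Conjecture \ref{ConBounded}. Let $0<\ep<1$ and let $T$ be large enough in terms of $\ep$. For every compact interval $I$ of length $|I|\geq\exp(T^{1+\ep})$ and all complex numbers $a_\gamma$, we have
$$
\max_{t\in I}\ \re\sum_{\gamma\leq T}a_\gamma e^{i\gamma t}\geq(1-\ep)\sum_{\gamma\leq T}|a_\gamma|.
$$
\end{pro}

This is a localized form of Kronecker's theorem. We prove it from scratch in Section \ref{SecLow}, after deriving the main theorem from it.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
It suffices to prove \eqref{EqMax}, since \eqref{EqMin} follows on replacing $r_\gamma$ by $-r_\gamma$. Fix $0<\ep<1/2$, let $X$ be large, and put
$$
T=(\log\log X)^{1-\ep},\qquad h=T^{\ep-1},\qquad a_\gamma=r_\gamma\frac{\sin(\gamma h)}{\gamma h}.
$$
By \eqref{EqAssumption} we have
$$
\sum_{\gamma>T}|a_\gamma|\leq\frac1h\sum_{\gamma>T}\frac{|r_\gamma|}{\gamma}\leq\frac1h\int_T^\infty\frac{H(u)}{u^2}\,du\ll\frac{(\log T)^A}{T^{\ep}}=o(1).
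$$
Integrating term by term therefore gives, uniformly for real $t$,
\begin{equation}\label{EqAverage}
\frac1{2h}\int_{t-h}^{t+h}\Phi_{X^2}(e^u)\,du
=\re\sum_{\gamma\leq X^2}a_\gamma e^{i\gamma t}
=\re\sum_{\gamma\leq T}a_\gamma e^{i\gamma t}+o(1).
\end{equation}
Let $I=[\frac12\log X+1,\log X-1]$. Since $h\leq1$, the left hand side of \eqref{EqAverage} is at most the maximum of $\Phi_{X^2}$ on $[\sqrt X,X]$ whenever $t\in I$. Also $|I|\geq\exp(T^{1+\ep})$, because $T^{1+\ep}=(\log\log X)^{1-\ep^2}$. Hence Proposition \ref{ProLow} yields
$$
\max_{x\in[\sqrt X,X]}\Phi_{X^2}(x)\geq(1-\ep)\sum_{\gamma\leq T}|a_\gamma|-o(1).
$$
Finally, if $\gamma\leq T^{1-2\ep}$ then $\gamma h\leq T^{-\ep}$, and so $\sin(\gamma h)/(\gamma h)=1-o(1)$. As $T^{1-2\ep}=(\log\log X)^{(1-\ep)(1-2\ep)}$, it follows that
\begin{align*}
\sum_{\gamma\leq T}|a_\gamma|&\geq(1-o(1))H\big(T^{1-2\ep}\big)\\
&\geq(\alpha-o(1))\big((1-\ep)(1-2\ep)\log\log\log X\big)^A.
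\end{align*}
Since $\ep$ may be taken arbitrarily small, this proves \eqref{EqMax}.
\end{proof}

The application to the primes is now immediate.

\begin{proof}[Proof of Corollary \ref{CorPNT}]
If the Riemann hypothesis RH fails, then $\psi(x)-x=\Omega_\pm(x^{1/2+\delta})$ for some $\delta>0$ (see \cite[\S15.1]{MoVa}), which is more than we claim. Assume RH, and take $r_\gamma=-2n_\rho/\rho$, where $n_\rho$ is the multiplicity of $\rho=1/2+i\gamma$. Partial summation gives $H(T)\sim(\log T)^2/(2\pi)$. The explicit formula \cite[Theorem 12.5]{MoVa}, truncated at height $X^2$, gives
$$
\frac{\psi(x)-x}{\sqrt x}=\Phi_{X^2}(x)+O(1)\qquad(2\leq x\leq X).
$$
It remains to apply Theorem \ref{ThmMain} with $A=2$ and $\alpha=1/(2\pi)$.
\end{proof}

\section{Aligning the low zeros: Proof of Proposition \ref{ProLow}}\label{SecLow}

The idea of integrating against a product of Fej\'er kernels comes from Bohr and Jessen's proof of Kronecker's theorem \cite{BoJe}, and we only have to keep track of the error term. Quantitative results of this type are well known, notably through the work of Tur\'an and of Chen \cite{Ch}; see Gonek and Montgomery \cite{GoMo} and Sourmelidis \cite[\S4]{So}. Bateman, Brown, Hall, Kloss and Stemmler \cite{BBHKS} showed that bounded coefficients suffice in Ingham's theorem, and Goldston and Suriajaya \cite{GoSu} use the Bohr--Jessen product for a similar qualitative result. More recently, Bailleul, Hayani and Untrau \cite{BHU} combined a variant of ELI with a quantitative Kronecker--Weyl theorem to study prime number races.

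\begin{proof}[Proof of Proposition \ref{ProLow}]
Write $a_\gamma=|a_\gamma|e^{i\beta_\gamma}$ and $z_\gamma=e^{i(\gamma t+\beta_\gamma)}$. The function to be maximized is
$$
f(t)=\frac12\sum_{\gamma\leq T}|a_\gamma|\left(z_\gamma+z_\gamma^{-1}\right).
$$
Let $B=\max_{t\in I}f(t)$ and $S=\sum_{\gamma\leq T}|a_\gamma|$, so that $|B|\leq S$. With $m=\lceil2/\ep\rceil$, define
$$
W(t)=\prod_{\gamma\leq T}\frac{\big|1+z_\gamma+\cdots+z_\gamma^{m-1}\big|^2}{m}
=\prod_{\gamma\leq T}\ \sum_{|\ell|<m}\left(1-\frac{|\ell|}{m}\right)z_\gamma^{\ell}.
$$
As a Laurent polynomial in the $z_\gamma$, the product $W$ has constant term $1$, and each monomial $z_\gamma^{\pm1}$ has coefficient $1-1/m$. Its coefficients are non-negative, and their sum is at most $m^{N(T)}$. Consequently $(B-f)W$ has constant term $B-(1-1/m)S$, and the absolute values of its coefficients add up to at most $2Sm^{N(T)}$.

All the exponents in $(B-f)W$ lie in $[-m,m]$. By Conjecture \ref{ConBounded}, each non-constant monomial is thus of the form $e^{i(\lambda t+\beta)}$, with $\lambda,\beta$ real and $|\lambda|\geq\exp(-T^{1+\ep/2})$. Its mean value over $I$ has modulus at most $2/(|\lambda||I|)$. Since $(B-f)W\geq0$ on $I$, we conclude that
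\begin{align*}
0&\leq\frac1{|I|}\int_I\big(B-f(t)\big)W(t)\,dt\\
&\leq B-\left(1-\frac1m\right)S+4Sm^{N(T)}\exp\left(T^{1+\ep/2}-T^{1+\ep}\right).
\end{align*}
As $N(T)\ll T\log T$, the last term is at most $\ep S/2$ once $T$ is large in terms of $\ep$. Together with $1/m\leq\ep/2$, this gives $B\geq(1-\ep)S$.
\end{proof}

The proofs of Theorem \ref{ThmMain} and Corollary \ref{CorPNT} are now complete.

\section{The M\"obius function without moment hypotheses: Proof of Theorem \ref{ThmMobius}}

Without \eqref{EqNegMoments}, we lack the upper bound in \eqref{EqAssumption} for the coefficients attached to $M(x)$. However, Conjecture \ref{ConBounded} keeps the zeros apart, and this gives a crude bound for $1/\zeta'(\rho)$. Such a bound is enough if the average in \eqref{EqAverage} is replaced by a Gaussian one, of the kind used by Lehman \cite{Le}.

We quote three results. The first is the estimate \cite[Theorem 9.6 (B)]{Ti}
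\begin{equation}\label{EqLocal}
\log|\zeta(s)|=\sum_{|\operatorname{Im}\rho'-\tau|\leq1}\log|s-\rho'|+O(\log\tau),
\end{equation}
where $s=\sigma+i\tau$, $-1\leq\sigma\leq2$, $\tau\geq2$, and $\rho'$ runs over the zeros. The second is that $1/\zeta(\sigma+i\tau)\ll\tau^{O(1)}$ uniformly for $-1\leq\sigma\leq2$, along a suitable sequence $\tau\to\infty$ \cite[Theorem 9.7]{Ti}. The third is a theorem of Heap, Li and Zhao \cite{HLZ}, also used in \cite{La}: if RH holds and all the zeros are simple, then
\begin{equation}\label{EqHLZ}
\sum_{\gamma\leq T}\frac1{|\zeta'(\rho)|}\gg T(\log T)^{1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMobius}]
We may suppose that RH holds and that the zeros are simple, since otherwise $M(x)=\Omega_\pm(\sqrt x\log x)$ (see \cite[\S15.1]{MoVa}). Let $r_\gamma=2/(\rho\zeta'(\rho))$. Then $H(T)\gg(\log T)^{5/4}$, by \eqref{EqHLZ} and partial summation. In the other direction, subtracting $\log|s-\rho|$ from \eqref{EqLocal} and letting $s\to\rho$ gives
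$$
\log|\zeta'(\rho)|=\sum_{0<|\gamma'-\gamma|\leq1}\log|\gamma-\gamma'|+O(\log\gamma).
$$
This sum has $O(\log\gamma)$ terms. For large $\gamma$, each of them is at least $-(\gamma+1)^{6/5}$ by Conjecture \ref{ConBounded}. Hence
\begin{equation}\label{EqCrude}
r_\gamma\ll\exp\big(\gamma^{5/4}\big).
\end{equation}

Let $g(t)=e^{-t/2}M(e^t)$, and for $U\geq2$ define
$$
G(t)=\frac{U}{2\sqrt\pi}\int_{-\infty}^{\infty}g(t+u)e^{-U^2u^2/4}\,du.
$$
The Gaussian weight has mass $1$ and two-sided Laplace transform $e^{s^2/U^2}$. The Laplace transform of $g$ is $1/\big((s+\frac12)\zeta(s+\frac12)\big)$ for $\re s>1/2$. By inversion,
$$
G(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{st+s^2/U^2}}{(s+\frac12)\zeta(s+\frac12)}\,ds.
$$
We move the contour to $\re s=-1$, crossing the strip at the heights $\pm\tau$ given by the second result above. On the new line, the functional equation gives $1/\zeta(s+\frac12)\ll1/|s|$. So this line and the pole at $s=-1/2$ contribute $O(1)$, uniformly for $t\geq0$ and $U\geq2$. The two poles $s=\pm i\gamma$ contribute $\re(a_\gamma e^{i\gamma t})$, where $a_\gamma=r_\gamma e^{-\gamma^2/U^2}$.

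Put $T=U^3$. For $\gamma>T$ we have $\gamma^2/U^2\geq\gamma^{4/3}$, so that $\sum_{\gamma>T}|a_\gamma|\ll1$ by \eqref{EqCrude}. Thus, for $t\geq 0$ and large $U$,
$$
G(t)=\re\sum_{\gamma\leq T}a_\gamma e^{i\gamma t}+O(1),
\qquad
\sum_{\gamma\leq T}|a_\gamma|\geq\frac{H(U)}{e}\gg(\log U)^{5/4}.
$$
Let $Y=\exp(T^2)$. Proposition \ref{ProLow} with $\ep=1/2$ provides $t\in[Y,2Y]$ such that $G(t)\geq c(\log U)^{5/4}$, where $c>0$ does not depend on $U$. By the trivial bound $|g(v)|\leq e^{v/2}$, the range $|u|>Y/2$ contributes to $G(t)$ at most
$$
U\int_{|u|>Y/2}\exp\left(Y+\frac{|u|}2-\frac{U^2u^2}4\right)du=o(1)
$$
as $U\to\infty$. Therefore $g(v)\geq\frac c2(\log U)^{5/4}$ for some $v\in[Y/2,5Y/2]$. For $x=e^v$ we have $\log\log\log x\sim6\log U$, and the $\Omega_+$ estimate follows. Applying the same argument to $-g$ and $-a_\gamma$ gives the $\Omega_-$ estimate.
\end{proof}

\begin{thebibliography}{99}

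\bibitem{ANS} A. Akbary, N. Ng and M. Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. 65 (2014), 743--780.

\bibitem{BHU} A. Bailleul, M. Hayani and T. Untrau, \emph{A Wasserstein metric approach to generalized Skewes' numbers. I. Prime number races}, arXiv:2603.20093.

\bibitem{BBHKS} P. T. Bateman, J. W. Brown, R. S. Hall, K. E. Kloss and R. M. Stemmler, \emph{Linear relations connecting the imaginary parts of the zeros of the zeta function}, in: Computers in Number Theory, Academic Press, 1971, 11--19.

\bibitem{BoJe} H. Bohr and B. Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. 7 (1932), 274--275.

\bibitem{Ch} Y.-G. Chen, \emph{The best quantitative Kronecker's theorem}, J. London Math. Soc. (2) 61 (2000), 691--705.

\bibitem{GoSu} D. A. Goldston and A. I. Suriajaya, \emph{A singular series average and the zeros of the Riemann zeta-function}, arXiv:2007.16099.

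\bibitem{GoMo} S. M. Gonek and H. L. Montgomery, \emph{Kronecker's approximation theorem}, Indag. Math. 27 (2016), 506--523.

\bibitem{GrLa} A. Granville and Y. Lamzouri, \emph{Large deviations of sums of random variables}, Lith. Math. J. 61 (2021), 345--372.

\bibitem{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory 16 (2022), 1589--1625.

\bibitem{In} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. 64 (1942), 313--319.

\bibitem{La} Y. Lamzouri, \emph{An effective Linear Independence conjecture for the zeros of the Riemann zeta function and applications}, arXiv:2311.04860.

\bibitem{Le} R. S. Lehman, \emph{On the difference $\pi(x)-\mathrm{li}(x)$}, Acta Arith. 11 (1966), 397--410.

\bibitem{Mo} H. L. Montgomery, \emph{The zeta function and prime numbers}, in: Proceedings of the Queen's Number Theory Conference, 1979, Queen's Univ., Kingston, 1980, 1--31.

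\bibitem{MoVa} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ng1} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) 89 (2004), 361--389.

\bibitem{Ng2} N. Ng, \emph{Prime number error terms}, arXiv:2505.11295.

\bibitem{So} A. Sourmelidis, \emph{An additive application of the resonance method}, arXiv:2411.14221.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
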